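\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Riesz products and 2-co-lacunary sequences]{Riesz products and 2-co-lacunary sequences in noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Sukochev--Zhou theorem on $2$-co-lacunary subsequences in noncommutative symmetric spaces. The lower $\ell_2$-estimate is obtained by testing against a Riesz product. The proof needs no martingale inequality, cotype estimate or embedding theorem, and it works for every semifinite von Neumann algebra.
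\end{abstract}

\maketitle

\section{Introduction}

A sequence $(x_n)_{n\ge1}$ in a complex Banach space is called \emph{$2$-co-lacunary} when it dominates the unit vector basis of $\ell_2$, that is, when
$$\Big(\sum_{n}|\lambda_n|^2\Big)^{1/2}\le C\Big\|\sum_{n}\lambda_nx_n\Big\|$$
for some $C>0$ and all finitely supported scalar sequences $(\lambda_n)$. Aldous and Fremlin \cite[Theorem 6]{AF} discovered that a bounded sequence in $L_1$ with no convergent subsequence must have a $2$-co-lacunary one. R\"abiger \cite{Ra} found that a Banach lattice has this property as soon as it has it for disjoint sequences. For hyperfinite semifinite von Neumann algebras, the first result was extended by Parcet and Randrianantoanina \cite[Corollary 3.7]{PR} and the second by Sukochev and Zhou \cite[Theorem 1.1]{SZ}. The purpose of this note is to give a simple proof of the theorem of Sukochev and Zhou, in the following form.

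\begin{theorem}\label{thm-main}
Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $E$ be an order continuous symmetric Banach function space contained in $(L_1+L_2)(0,\infty)$. The following conditions are equivalent.
\begin{enumerate}[{\rm(i)}]
\item Each bounded sequence in $E(\M)$ has a subsequence which is convergent or $2$-co-lacunary.
\item Each pairwise orthogonal sequence in $E(\M)$ tends to zero or has a $2$-co-lacunary subsequence.
\end{enumerate}
\end{theorem}

Here \emph{pairwise orthogonal} means that $x_nx_m=x_n^*x_m=0$ whenever $n\ne m$. In \cite{SZ} the algebra is also assumed to be hyperfinite and to act on a separable Hilbert space. We need neither assumption.

The same method gives a short proof of the second theorem of Sukochev and Zhou \cite[Theorem 1.2]{SZ}. The terminology is recalled in Section \ref{sec-prel}.

\begin{theorem}\label{thm-mart}
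Let $\M$ and $E$ be as in Theorem \ref{thm-main}. If $(x_n)_{n\ge1}$ is an $E$-equi-integrable martingale difference sequence with $\inf_n\|x_n\|_{E(\M)}>0$, then it is $2$-co-lacunary in $E(\M)$.
\end{theorem}

The difficulty in Theorem \ref{thm-main} is to prove (i) for $E=L_1+L_2$. Sukochev and Zhou use the structure theory of hyperfinite algebras and an embedding theorem \cite[Lemma 38]{JSZ} to place $(L_1+L_2)(\M)$ inside $L_1$ of the hyperfinite $\mathrm{II}_1$ factor. There they apply \cite[Corollary 3.7]{PR}, which in turn rests on the noncommutative Gundy decomposition.

Hyperfiniteness was recently removed by Huang and Zhu \cite{HZ}. They prove the Aldous--Fremlin alternative in the predual of an arbitrary von Neumann algebra, and go on to treat $(L_1+L_2)(\M)$ and $E(\M)$. For finite algebras they combine three ingredients: a transference theorem from martingale transforms to subsequences, the weak type $(1,1)$ inequality for noncommutative martingale transforms, and the cotype $2$ of $L_r(\M)$ for $r<1$. A further argument leads from finite to general algebras. Thus we claim novelty for the proofs below, and not for the statements.

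We bound $\|\sum_k\lambda_kx_{n_k}\|_{L_1+L_2}$ from below by pairing with one explicit element of the dual space, namely
$$(1+it_1y_1)(1+it_2y_2)\cdots(1+it_Ny_N)-1,\qquad t_k=\operatorname{Re}\lambda_k,$$
where the $y_k$ are self-adjoint contractions. The $k$th factor has norm at most $(1+t_k^2)^{1/2}$, so the product is bounded whether or not the factors commute. Such products were used by Salem and Zygmund \cite{SaZy} for lacunary Fourier series, and the extraction of almost multiplicative subsequences is also classical for functions (see \cite{Ga}). Our contribution is to show that suitable $y_k$ can be found for an arbitrary sequence of operators by weak$^*$ compactness alone.

The passage from $L_1+L_2$ to $E$ follows the plan of \cite{SZ}. It uses three auxiliary facts which are essentially known, and we prove each of them directly. Only the standard material of Section \ref{sec-prel} is taken for granted. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, which ends with a remark on arbitrary preduals. Theorem \ref{thm-mart} is proved in Section \ref{sec-mart}.

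\section{Preliminaries}\label{sec-prel}

\subsection{Noncommutative symmetric spaces}
From now on $\M$, $\tau$ and $E$ are as in Theorem \ref{thm-main}. We refer to \cite{FK} for $\tau$-measurable operators and their singular value functions
$$\mu_t(x)=\inf\{s>0:\tau(\chi_{(s,\infty)}(|x|))\le t\},\qquad t>0.$$
Recall that $\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y)$. A sequence $(x_n)$ tends to zero in measure if $\mu_t(x_n)\to0$ for every $t>0$. Equivalently, there are projections $e_n$ with
\begin{equation}\label{eq-measure}
\tau(e_n)\to0\quad\text{and}\quad\|(1-e_n)x_n\|_\infty\to0 .
\end{equation}
We write $s(x)$ for the supremum of the left and right supports of $x$, so that $x=s(x)xs(x)$. These two supports have equal traces, and $\tau(s(x))$ is at most twice their common trace.

A Banach function space $E$ on $(0,\infty)$ is symmetric if $g\in E$ and $\mu(f)\le\mu(g)$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. It is order continuous if $f_\alpha\downarrow0$ in $E$ implies $\|f_\alpha\|_E\to0$. The $\tau$-measurable operators with $\mu(x)\in E$ form a Banach space $E(\M)$ under the norm $\|x\|_E=\|\mu(x)\|_E$ (see \cite{KS}). Convergence in this norm implies convergence in measure, and
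$$\|axb\|_E\le\|a\|_\infty\|x\|_E\|b\|_\infty,\qquad a,b\in\M.$$
A projection $e$ of finite trace has norm $\varphi(\tau(e))$, where $\varphi(t)=\|\chi_{(0,t)}\|_E$. By order continuity, $\varphi(t)\to0$ as $t\to0$.

A bounded set $K\subset E(\M)$ is \emph{$E$-equi-integrable} if $\sup_{x\in K}\|e_kxe_k\|_E\to0$ for every sequence of projections $e_k\downarrow0$.

\subsection{The space \texorpdfstring{$L_1+L_2$}{L1+L2} and its dual}
Put
\begin{align*}
X&=L_1(\M)+L_2(\M),& \|x\|_X&=\inf\{\|y\|_1+\|z\|_2:x=y+z\},\\
A&=\M\cap L_2(\M),& \|a\|_A&=\max\{\|a\|_\infty,\|a\|_2\}.
\end{align*}
By the usual duality of sums and intersections, $X^*=A$ under the pairing $\tau(xa)$. We may therefore regard $X$ as a closed subspace of $A^*$. The space $A$ is a $*$-ideal of $\M$, with $\|a^*\|_A=\|a\|_A$ and $\|ba\|_A\le\|b\|_\infty\|a\|_A$.

The inequality $\mu_{2t}(y+z)\le t^{-1}\|y\|_1+t^{-1/2}\|z\|_2$ shows that convergence in $X$ implies convergence in measure. It also shows that $\chi_{(\delta,\infty)}(|x|)$ has finite trace for $x\in X$ and $\delta>0$.

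If $x\in E(\M)$, then $\mu(x)\in L_1+L_2$, so $x\chi_{(1,\infty)}(|x|)\in L_1(\M)$ and $x\chi_{[0,1]}(|x|)\in L_2(\M)$. Hence $E(\M)\subset X$, and the inclusion is continuous by the closed graph theorem. Moreover,
\begin{equation}\label{eq-dense}
\|x-x\chi_{(1/j,j]}(|x|)\|_E\to0\quad\text{as }j\to\infty,\qquad x\in E(\M),
\end{equation}
because the singular value functions of these differences decrease to zero.

\subsection{Noncommutative martingale differences}
This subsection is needed only for Theorem \ref{thm-mart}. Let $(\M_k)_{k\ge1}$ be an increasing sequence of von Neumann subalgebras of $\M$ with normal $\tau$-preserving conditional expectations $\cE_k$, and put $\cE_0=0$. Each $\cE_k$ is a $*$-preserving $\M_k$-bimodule map, contractive on $X$ and on $A$, and
\begin{equation}\label{eq-expect}
\tau(\cE_k(x)a)=\tau(x\cE_k(a)),\qquad x\in X,\ a\in A.
\end{equation}
We call $(x_k)$ a \emph{martingale difference sequence} if $\cE_kx_k=x_k$ and $\cE_{k-1}x_k=0$ for all $k\geq1$.

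\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We begin with the perturbation lemma of Aldous and Fremlin \cite[Lemma 2]{AF}.

\begin{lemma}\label{lem-pert}
Let $(u_n)$ be $2$-co-lacunary in a Banach space $Y$. If $x,x_n\in Y$ and $\sum_n\|x_n-x-u_n\|<\infty$, then $(x_n)_{n\ge m}$ is $2$-co-lacunary for some $m$.
\end{lemma}

\begin{proof}
Let $Y_m$ be the closed span of $(u_n)_{n\ge m}$, and let $T:Y_1\to\ell_2$ be the bounded operator sending $u_n$ to the $n$th unit vector. If $x$ lies in every $Y_m$, then $Tx=0$. If $x\notin Y_m$ for some $m$, then $T|_{Y_m}$ has a bounded extension to $Y_m\oplus\mathbb Cx$ which vanishes at $x$. In both cases a tail $(u_n+x)_{n\ge m}$ is $2$-co-lacunary, say with constant $C$. Increase $m$ until $\sum_{n\ge m}\|x_n-x-u_n\|\le1/(2C)$. Then $(x_n)_{n\ge m}$ is $2$-co-lacunary with constant $2C$.
\end{proof}

Next we estimate the Riesz products.

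\begin{lemma}\label{lem-riesz}
Let $y_1,\dots,y_N$ be self-adjoint elements of the unit ball of $A$, and let $t_1,\dots,t_N$ be real numbers with $\sum_kt_k^2\le1$. Put $P_0=1$ and $P_k=P_{k-1}(1+it_ky_k)$. Then, for $k\le N$,
$$\|P_k-1\|_\infty\le3,\qquad\|P_k-1\|_2^2\le\sum_{j\le k}\Big(3t_j^2+2\big|\tau\big((P_{j-1}-1)^*P_{j-1}y_j\big)\big|\Big).$$
\end{lemma}

\begin{proof}
Since $|1+it_jy_j|^2=1+t_j^2y_j^2$, we have $\|P_k\|_\infty^2\le\prod_j(1+t_j^2)\le3$. This gives the first estimate. For the second, expand the squared $L_2$-norm of $P_j-1=(P_{j-1}-1)+it_jP_{j-1}y_j$ and sum over $j\le k$.
\end{proof}

The following theorem is the main step.

\begin{theorem}\label{thm-X}
Each bounded sequence in $X$ has a subsequence which is convergent or $2$-co-lacunary.
\end{theorem}

\begin{proof}
Let $(x_n)$ be bounded in $X\subset A^*$, with no convergent subsequence. In this proof, $\lim$ denotes the limit along a fixed free ultrafilter on $\mathbb N$.

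\emph{Step 1: a limit functional.} Let $x\in A^*$ be the weak$^*$ limit of $(x_n)$ along the ultrafilter, and put $f_n=x_n-x$. Then $\lim_n\|f_n\|>0$. Splitting almost norming elements into real and imaginary parts, we find self-adjoint $a_n\in A$ with $\|a_n\|_A\le1/2$ and $|f_n(a_n)|\ge\|f_n\|/5$. The formula
$$\psi(b)=\lim_nf_n(ba_n),\qquad b\in\M,$$
defines a bounded functional on $\M$, hence also on $A$, with $\psi(1)\ne0$. After multiplying all the $x_n$ by one scalar, we may assume that $\psi(1)=1$. For $a\in A$, $b\in\M$ and $h\in A^*$ we have
\begin{equation}\label{eq-limits}
\begin{gathered}
\lim_nf_n(a)=0,\qquad\lim_m\lim_nf_n\big(b(a_n-a_m)\big)=\psi(b),\\
\lim_m\lim_nh\big(b(a_n-a_m)\big)=0.
\end{gathered}
\end{equation}

\emph{Step 2: the subsequence.} Put $\eps=1/12$ and $\eps_k=2^{-k}\eps$. We choose inductively a subsequence $g_k=f_{n_k}$ and self-adjoint $y_k$ in the unit ball of $A$. We require that every product $P=(1+it_1y_1)\cdots(1+it_{k-1}y_{k-1})$ with $t_j\in[-1,1]$ (so $P=1$ if $k=1$) satisfy
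\begin{enumerate}[\quad(a)]
\item $|g_k(P-1)|\le\eps_k$;
\item $|g_k(Py_k)-\psi(P)|\le\eps_k$;
\item $|h(Py_k)|\le\eps_k$ for $h\in\{\psi,g_1,\dots,g_{k-1}\}$;
\item $|\tau((P-1)^*Py_k)|\le\eps_k$.
\end{enumerate}
At the $k$th stage, try $g_k=f_n$ and $y_k=a_n-a_m$. When $P$ is multiplied out, each expression inside the absolute values becomes a polynomial in $t_1,\dots,t_{k-1}$ of degree at most two in each variable. By \eqref{eq-limits}, every coefficient has iterated limit $\lim_m\lim_n$ equal to zero; for (d), take $h=\tau(a\,\cdot)$ with $a\in A$. There are finitely many coefficients. So we can fix $m$, and then $n>n_{k-1}$, such that the sum of their moduli is at most $\eps_k$. This gives (a)--(d).

\emph{Step 3: the lower estimate.} Let $\sum_{k=1}^N|\lambda_k|^2=1$. Multiplying all the $\lambda_k$ by $i$ if necessary, we may assume that $t_k=\operatorname{Re}\lambda_k$ satisfy $\sum_kt_k^2\ge1/2$. Form the products $P_k$ of Lemma \ref{lem-riesz}. That lemma and (d) give $\|P_N-1\|_A\le3$.

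Since $P_j-P_{j-1}=it_jP_{j-1}y_j$, condition (c) gives $|\psi(P_{k-1})-1|\le\sum_{j<k}\eps_j$. Hence $|g_k(P_{k-1}y_k)-1|\le\eps$ by (b). Now apply $g_k$ to the identity
$$P_N-1=(P_{k-1}-1)+it_kP_{k-1}y_k+\sum_{j=k+1}^Nit_jP_{j-1}y_j .$$
Using (a) for the first term and (c) for the sum, we get
$$|g_k(P_N-1)-it_k|\le\eps|t_k|+2\eps_k .$$
Therefore
$$3\Big\|\sum_k\lambda_kg_k\Big\|\ge\Big|\sum_k\lambda_kg_k(P_N-1)\Big|\ge\Big|\sum_k\lambda_kt_k\Big|-3\eps\ge\sum_kt_k^2-\frac14\ge\frac14 .$$
Thus $(g_k)$ is $2$-co-lacunary in $A^*$. By Lemma \ref{lem-pert}, so is a tail of the sequence $x_{n_k}=g_k+x$.
\end{proof}

It remains to deal with sequences which converge in $X$. The next lemma is a variant of a result of Chilin, Dodds and Sukochev \cite[Theorem 2.5]{CDS}.

\begin{lemma}\label{lem-disj}
Let $(z_n)\subset E(\M)$ tend to zero in measure. Then there are a subsequence $(z_{n_k})$, mutually orthogonal projections $p_k$, and elements $u_k=p_ku_kp_k$ of $E(\M)$ such that $\sum_k\|z_{n_k}-u_k\|_E<\infty$.
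\end{lemma}

\begin{proof}
By \eqref{eq-dense}, after changing $z_n$ by at most $2^{-n}$ in norm, we may assume that $z_n\in\M$ and $\tau(s(z_n))<\infty$. By \eqref{eq-measure}, we can write $z_n=v_n+w_n$ with $v_n,w_n\in\M$ and
$$\alpha_n:=\tau(s(v_n))\to0,\qquad\beta_n:=\tau(s(w_n))<\infty,\qquad\|w_n\|_\infty\to0 .$$
Since $\varphi(0+)=0$, we may pass to a subsequence, and relabel it, so that $\sum_j\alpha_j\le1$ and
\begin{equation}\label{eq-sparse}
\|v_k\|_\infty\,\varphi\Big(\sum_{j>k}\alpha_j\Big)\le2^{-k},\qquad\|w_k\|_\infty\,\varphi\Big(1+\sum_{j<k}\beta_j\Big)\le2^{-k}.
\end{equation}
For $k\ge0$ put $G_k=\bigvee_{j>k}s(v_j)$ and $H_k=G_0\vee\bigvee_{j\le k}s(w_j)$. These projections form a chain
$$\cdots\le G_2\le G_1\le G_0=H_0\le H_1\le H_2\le\cdots,$$
so the differences $q_k=G_{k-1}-G_k$ and $r_k=H_k-H_{k-1}$, $k\ge1$, are all mutually orthogonal. As $s(v_k)\le G_{k-1}$ and $s(w_k)\le H_k$, we have
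$$v_k-q_kv_kq_k=G_kv_k+q_kv_kG_k,\qquad w_k-r_kw_kr_k=H_{k-1}w_k+r_kw_kH_{k-1}.$$
By \eqref{eq-sparse}, each of the four terms on the right has norm at most $2^{-k}$ in $E(\M)$. Take $p_k=q_k+r_k$ and $u_k=q_kv_kq_k+r_kw_kr_k$.
\end{proof}

The last lemma adapts the familiar argument which derives the Fatou property from the absence of $c_0$ (compare \cite[Theorem 6.5]{DPS}).

\begin{lemma}\label{lem-fatou}
Assume condition {\rm(ii)} of Theorem \ref{thm-main}. If $\|x_n\|_E\le1$ for all $n$ and $x_n\to x$ in $X$, then $x\in E(\M)$.
\end{lemma}

\begin{proof}
The projections $q_j=\chi_{(1/j,j]}(|x|)$ have finite trace. Choose projections $e_n$ as in \eqref{eq-measure} for the sequence $(x-x_n)$. From $x=e_nx+(1-e_n)(x-x_n)+(1-e_n)x_n$ we obtain
$$\|xq_j\|_E\le j\varphi(\tau(e_n))+\|(1-e_n)(x-x_n)\|_\infty\|q_j\|_E+1 .$$
Letting $n\to\infty$ gives $\||x|q_j\|_E=\|xq_j\|_E\le1$.

Suppose that $(|x|q_j)_j$ is not Cauchy in $E(\M)$. Then there are $j_1<l_1<j_2<l_2<\cdots$ such that the pairwise orthogonal elements $u_k=|x|(q_{l_k}-q_{j_k})$ have norms bounded away from zero. A finite sum of distinct $u_k$ equals some $|x|q_j$ times a projection, so its norm is at most $1$. Thus $(u_k)$ has no $2$-co-lacunary subsequence, contrary to (ii).

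Hence $(|x|q_j)_j$ converges in $E(\M)$. It also converges to $|x|$ in measure, so $x\in E(\M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i)$\Rightarrow$(ii). Let $(x_n)$ be a pairwise orthogonal sequence which does not tend to zero. Pass to a subsequence with $\inf_n\|x_n\|_E>0$, and put $u_n=x_n/\|x_n\|_E$. If $m\ne n$, left multiplication by the left support of $u_n$ takes $u_n-u_m$ to $u_n$, so $\|u_n-u_m\|_E\ge1$. By (i), a subsequence $(u_{n_k})$ is $2$-co-lacunary. Since $\inf_n\|x_n\|_E>0$, so is $(x_{n_k})$.

(ii)$\Rightarrow$(i). Let $(x_n)$ be bounded in $E(\M)$, and hence in $X$. A subsequence which is $2$-co-lacunary in $X$ is $2$-co-lacunary in $E(\M)$. By Theorem \ref{thm-X}, we may therefore assume that $x_n\to x$ in $X$. Lemma \ref{lem-fatou} shows that $x\in E(\M)$. Lemma \ref{lem-disj}, applied to $(x_n-x)$, gives a subsequence and a pairwise orthogonal sequence $(u_k)$ with
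$$\sum_k\|x_{n_k}-x-u_k\|_E<\infty .$$
If $u_k\to0$, then $x_{n_k}\to x$ in $E(\M)$. Otherwise $(u_k)$ has a $2$-co-lacunary subsequence by (ii), and then so does $(x_{n_k})$ by Lemma \ref{lem-pert}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm-X} uses the trace only to bound $\|P_N-1\|_2$. Let $\M$ be an arbitrary von Neumann algebra, take $X=\M_*$ and $A=\M$, and delete condition (d) together with the $L_2$-estimate. What remains shows that each bounded sequence in $\M_*$ has a convergent or a $2$-co-lacunary subsequence. This reproves the theorem of Huang and Zhu \cite[Theorem 1.2]{HZ}, which answered the question in \cite[Remark 3.11]{PR}.
\end{remark}

\section{Proof of Theorem \ref{thm-mart}}\label{sec-mart}

The proof in \cite{SZ} develops an argument of Pisier recorded in \cite{PR}. It uses the weak type $(1,1)$ inequality and the noncommutative Khintchine inequality in $L_p+L_2$ for $p<1$. We use Lemma \ref{lem-riesz} instead. No subsequence is needed this time, because conditional expectations provide exact orthogonality.

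\begin{lemma}\label{lem-mart}
Let $(x_k)_{k=1}^N$ be a self-adjoint martingale difference sequence in $X$. Let $0<\delta\le1$ and $I=\{k:\mu_\delta(x_k)>\delta\}$. Then, for all real $\lambda_1,\dots,\lambda_N$,
$$\Big(\sum_{k\in I}\lambda_k^2\Big)^{1/2}\le48\,\delta^{-5/2}\Big\|\sum_{k=1}^N\lambda_kx_k\Big\|_X .$$
\end{lemma}

\begin{proof}
We may assume that $\sum_{k\in I}\lambda_k^2=1$. For $k\in I$, the projection $e_k=\chi_{(\delta,\infty)}(|x_k|)$ satisfies $\delta<\tau(e_k)<\infty$. Put
$$a_k=\frac{\delta^2}{2\tau(e_k)}\,x_k^{-1}e_k,\qquad t_k=\frac{\sqrt\delta}{4}\,\lambda_k,$$
where $x_k^{-1}e_k$ is defined by functional calculus. For $k\notin I$ put $a_k=0$ and $t_k=0$. Each $a_k$ is a self-adjoint element of $\M_k$ with $\|a_k\|_A\le1/2$, so Lemma \ref{lem-riesz} applies to $y_k=a_k-\cE_{k-1}a_k$. The traces in that lemma vanish by \eqref{eq-expect}. Hence $\|P_k-1\|_2\le\sqrt\delta/2$ for all $k$, and $\|P_N-1\|_A\le3$.

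The terms of $P_N-1=\sum_jit_jP_{j-1}y_j$ form a martingale difference sequence. So \eqref{eq-expect} gives
$$\tau\big(x_k(P_N-1)\big)=it_k\tau(x_kP_{k-1}y_k)=it_k\tau(x_kP_{k-1}a_k)=it_k\tau(a_kx_kP_{k-1}).$$
This is zero for $k\notin I$. For $k\in I$ it equals $it_k\delta^2c_k/2$, where $c_k=\tau(e_kP_{k-1})/\tau(e_k)$. By the Cauchy--Schwarz inequality,
$$|c_k-1|\le\tau(e_k)^{-1/2}\|P_{k-1}-1\|_2\le\frac12 .$$
It follows that
$$3\Big\|\sum_{k=1}^N\lambda_kx_k\Big\|_X\ge\frac{\delta^2}{2}\sum_{k\in I}\lambda_kt_k\operatorname{Re}c_k\ge\frac{\delta^{5/2}}{16},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mart}]
First, no subsequence of $(x_n)$ tends to zero in measure. Otherwise, take $n_k$, $p_k$ and $u_k$ from Lemma \ref{lem-disj}, and put $e_k=\sum_{j\ge k}p_j$. Then $e_k\downarrow0$ and $u_k=e_ku_ke_k$. Equi-integrability now gives
$$\|x_{n_k}\|_E\le\|e_kx_{n_k}e_k\|_E+2\|x_{n_k}-u_k\|_E\to0,$$
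contrary to the hypothesis. Since every $x_n$ is nonzero, it follows that there is $\delta\in(0,1]$ with $\mu_{2\delta}(x_n)>2\delta$ for all $n$.

Let $\lambda_1,\dots,\lambda_N\in\mathbb C$. Absorbing their phases into the $x_k$ preserves this inequality and the martingale difference property, so we may assume that $\lambda_k\ge0$. For each $k$, either $\mu_\delta(\operatorname{Re}x_k)>\delta$ or $\mu_\delta(\operatorname{Im}x_k)>\delta$. Apply Lemma \ref{lem-mart} to $(\operatorname{Re}x_k)$ and to $(\operatorname{Im}x_k)$, and add the results. Taking real or imaginary parts does not increase the norm of $X$, so
$$\Big(\sum_k\lambda_k^2\Big)^{1/2}\le96\,\delta^{-5/2}\Big\|\sum_k\lambda_kx_k\Big\|_X .$$
The theorem follows because $E(\M)$ embeds continuously in $X$.
\end{proof}

\end{document}
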